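\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{\bf An exact criterion for finite speed of propagation\\
in porous medium equations with fractional pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\partial_tu=\nabla\cdot(f(u)\nabla(-\Delta)^{-s}u)$ in $\RN$, for all $N\ge1$ and $0<s<1$, with a degenerate mobility satisfying $0\le rf'(r)\le\Theta f(r)$. Entropy solutions propagate with finite speed if and only if $f(r)=O(r)$ as $r\to0$. Otherwise every nontrivial entropy solution is positive almost everywhere at every positive time. If $s\le1/2$, the same alternative holds for all bounded weak solutions of finite energy, however they were constructed. This range is optimal: for $s>1/2$ and $f(r)=r^{m-1}$, $1<m<2$, we construct such a weak solution whose support stays compact. For power mobilities we also obtain the optimal growth of the support when $m\ge2$, and a pointwise lower bound when $1<m<2$.

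\medskip
\noindent\textbf{R\'esum\'e.} Nous caract\'erisons les mobilit\'es pour lesquelles l'\'equation des milieux poreux \`a pression fractionnaire poss\`ede la propri\'et\'e de propagation finie, en toute dimension.
\end{abstract}

\noindent\textbf{Version fran\c{c}aise abr\'eg\'ee}

\smallskip
Sous l'hypoth\`ese \eqref{H}, le comportement de $f(r)/r$ pr\`es de z\'ero d\'ecide de la propagation pour le probl\`eme \eqref{P}. Si ce quotient est born\'e, un support compact le reste. Sinon, toute solution entropique non nulle devient aussit\^ot strictement positive presque partout. Pour $s\le1/2$, toute solution faible born\'ee d'\'energie finie est entropique. Pour $s>1/2$, un contre-exemple montre que la condition d'entropie ne peut pas \^etre omise.

\section{Introduction}

This paper is about the propagation properties of nonnegative solutions of
\begin{equation}\label{P}
\partial_tu=\nabla\cdot(f(u)\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad u(\cdot,0)=u_0,
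\end{equation}
in $Q_T=\RN\times(0,T)$. Here $N\ge1$, $0<s<1$, $T<\infty$ is arbitrary, and $0\le u_0\in L^1(\RN)\cap L^\infty(\RN)$ has mass $M>0$. Throughout, the mobility $f\in C([0,\infty))\cap C^1((0,\infty))$ satisfies, for some $\Theta\ge1$,
\begin{equation}\label{H}
f(0)=0,\qquad f(r)>0\quad\text{and}\quad 0\le rf'(r)\le\Theta f(r)\quad\text{for }r>0.\tag{H}
\end{equation}
The main example is $f(r)=r^{m-1}$ with $m>1$.

Caffarelli and V\'azquez \cite{CV} constructed solutions with finite speed of propagation for $m=2$; see Biler, Karch and Monneau \cite{BKM} for dimension one. Stan, del Teso and V\'azquez \cite{STV14} discovered that $m=2$ is a threshold. Their theorem says that the solutions given by their approximation scheme keep a compact support if $m>2$, and have unbounded support if $1<m<2$, $N=1$ and $s<1/2$. They developed this theory in \cite{STV16,STV18,STV19}, reaching all $m\ge2$ in the first statement and all $s\in(0,1)$ in the second. The second relies on an integrated equation which is available only for $N=1$; see \cite[Remark 7]{STV18} and the recent account in \cite{TGJ}. On the torus, Chodron de Courcel \cite{C} constructed positive solutions for $1<m<2$ in any dimension, using a barrier that is constant in space. In the limit case $s=1$, Carrillo, G\'omez-Castro and V\'azquez \cite{CGV} found both positive and compactly supported weak solutions for $1<m<2$, and Chodron de Courcel and Elbar \cite{CE} studied entropy solutions on the torus.

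We improve the theorem of \cite{STV14} in two ways. First, we replace the threshold $m=2$ by a necessary and sufficient condition on the mobility, valid for all $N$ and $s$. Second, we free the result from the approximation scheme. This matters because there is no uniqueness theorem in several dimensions to transfer a property of constructed solutions to other weak solutions. We show that the whole theorem holds for all weak solutions of finite energy precisely when $s\le1/2$.

\section{Main results}

Put $\alpha=2-2s$. Let $J(h)=c_{N,\alpha}|h|^{-N-\alpha}$ be the kernel of $(-\Delta)^{1-s}$, let $Z(h)=hJ(h)/\alpha$, and write $d_hv(x)=v(x+h)-v(x)$. For $v\in L^1\cap L^\infty$ set
\[
\Gamma[v](x)=\int|d_hv|^2J\,dh,\qquad
Dv(x)=\int_{|h|<r}d_hv\,Z\,dh+\int_{|h|\ge r}v(x+h)Z\,dh .
\]
The integrals in $Dv(x)$ converge absolutely when $\Gamma[v](x)<\infty$, and their sum does not depend on $r>0$. This is the singular integral form of $\nabla(-\Delta)^{-s}v$.

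\begin{defn}\label{dweak}
A function $0\le u\in L^\infty(Q_T)\cap L^\infty(0,T;L^1(\RN))$ is a \emph{weak solution of finite energy} of \eqref{P} if $f(u)\Gamma[u]\in L^1(Q_T)$ and
\[
\iint f(u)Du\cdot\nabla\phi=\iint u\phi_t+\int u_0\phi(\cdot,0)
\qquad\text{for all }\phi\in C^1_c(\RN\times[0,T)).
\]
Products containing $f(u)$ are zero where $u=0$.
\end{defn}

We always use the representative that is weak-$*$ continuous from $[0,T]$ to $L^\infty$, so that $u(t)$ is defined for every $t$. An \emph{entropy} is a convex function $\eta\in C^2([0,\infty))$ with $\eta(0)=0$. We associate with it
\[
b(r)=\int_0^r\eta''f,\qquad q=\eta'f-b .
\]
A smooth solution satisfies $\partial_t\eta(u)=\nabla\cdot(q(u)Du)-b(u)(-\Delta)^{1-s}u$. This leads to the following notion, modelled on Kruzhkov's \cite{K}.

\begin{defn}
A weak solution of finite energy is an \emph{entropy solution} if, for every entropy $\eta$ and every $0\le\phi\in C_c^1(\RN\times[0,T))$,
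\begin{equation}\label{ent}
I[u]:=\iint q(u)Du\cdot\nabla\phi+\frac12\iiint d_h\big(b(u)\phi\big)\,d_hu\,J
\le\iint\eta(u)\phi_t+\int\eta(u_0)\phi(\cdot,0).
\end{equation}
\end{defn}

We begin with existence and with the relation between the two definitions.

\begin{thm}\label{Tex}
Problem \eqref{P} has an entropy solution. Every entropy solution satisfies $u\le\|u_0\|_\infty$ and $\int u(t)=M$ for all $t$.
\end{thm}

\begin{thm}\label{Tweak}
If $s\le1/2$, every weak solution of finite energy is an entropy solution.
\end{thm}

The next theorem is the main result.

\begin{thm}\label{Tmain}
Let $N\ge1$, $0<s<1$, and let $u$ be any weak solution of finite energy.
\begin{enumerate}
\item[(a)] \textbf{(Finite propagation)} If $\limsup_{r\to0}f(r)/r<\infty$, there is $C$ such that
\[
\supp u(t)\subset\supp u_0+\overline B_{1+Ct}\qquad\text{for all }t\in[0,T].
\]
\item[(b)] \textbf{(Infinite propagation)} Let $\limsup_{r\to0}f(r)/r=\infty$. If $s>1/2$, assume also that $u$ is an entropy solution. Then, for every $t\in(0,T]$, we have $u(x,t)>0$ for a.e.\ $x\in\RN$.
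\end{enumerate}
\end{thm}

For powers, both parts have a quantitative form.

\begin{thm}\label{Tpow}
Let $f(r)=r^{m-1}$, $\beta=1/(N(m-1)+2-2s)$ and $\ell(t)=(M^{m-1}t)^\beta$. Let $u$ be an entropy solution, for instance any weak solution of finite energy if $s\le1/2$.
\begin{enumerate}
\item[(a)] If $m\ge2$, there are $C,c>0$, depending only on $N,s,m$, such that
\[
\supp u(t)\subset\supp u_0+\overline B_{C\ell(t)},\qquad|\supp u(t)|\ge c\,\ell(t)^N .
\]
\item[(b)] If $1<m<2$, there is $c>0$, depending on $u$ and $T$, such that for all $t\in(0,T]$
\[
u(x,t)\ge c\,t^{\frac1{2-m}}(1+|x|)^{-\frac{N+2-2s}{2-m}}\qquad\text{for a.e.\ }x .
\]
\end{enumerate}
\end{thm}

Finally, the entropy assumption in Theorem \ref{Tmain}(b) cannot be dropped for any $s>1/2$.

\begin{thm}\label{Tcounter}
Let $N\ge1$, $1/2<s<1$ and $f(r)=r^{m-1}$ with $1<m<2$. There is a nonzero radial function $0\le U\in L^\infty\cap H^{1-s}(\RN)$, vanishing outside $\overline B_1$, such that
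\[
u(x,t)=R(t)^{-N}U\big(x/R(t)\big),\qquad R(t)=(1+t/\beta)^\beta,
\]
is a weak solution of finite energy for every $T$. It is not an entropy solution, so \eqref{P} has at least two weak solutions of finite energy with $u_0=U$.
\end{thm}

\noindent\textbf{Remarks.} (i) Definition \ref{dweak} covers all weak solutions with the regularity listed in \cite[Theorem 1]{STV14}, since these lie in $L^2(0,T;H^{1-s})$. It also covers the solutions with bounded data of \cite{STV19}. They satisfy $u^{(m+1)/2}\in L^2(0,T;H^{1-s})$, and $u^{m-1}\Gamma[u]\le\Gamma[u^{(m+1)/2}]$. In those papers $\nabla p$ is a locally integrable distribution. It then equals $Du$ a.e.\ on $\{u>0\}$: mollify with a radial kernel $\rho_\eps$, and use $|\rho_\eps*\mathrm{p.v.}Z|\le C|Z|$ and dominated convergence.

\noindent(ii) Theorem \ref{Tmain}(b) applies to $f(r)=r\log(e+1/r)$, although $\int_0dr/f=\infty$ and so no solution of $y'=cf(y)$ leaves zero. It also allows $\liminf_{r\to0}f(r)/r=0$. Its proof uses no barrier. The criterion is independent of $s\in(0,1)$, and differs from the classical one for $s=0$, which is $\int_0f(r)\,dr/r<\infty$; see \cite{V}.

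\noindent(iii) The second inequality in Theorem \ref{Tpow}(a) shows that the order $\ell(t)$ in the first is optimal. Unlike the bounds in \cite{CV,STV16}, the first does not involve $\|u_0\|_\infty$. The decay exponent in Theorem \ref{Tpow}(b) is that of the self-similar solutions of \cite{STV15}.

\medskip
Below, $L$ is an upper bound for $u$, and $u^*=\max\{u(x),u(x+h)\}$. We put $\xi_R=\xi(\cdot/R)$, where $\xi$ is smooth and $1_{B_1}\le\xi\le1_{B_2}$. Constants never depend on a parameter that is being sent to its limit. We often use the doubling property $f(2r)\le2^\Theta f(r)$, which follows from \eqref{H}.

\section{Existence of entropy solutions}

\subsection{Approximation of the pressure}

As in \cite{STV19}, we approximate $(-\Delta)^{1-s}$ by operators of order zero. We choose the kernels so that $Z$ and $J$ remain related pointwise. For $0\le\delta\le1$ let
\begin{equation}\label{ker}
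J_\delta(h)=\frac{c_{N,\alpha}}{|h|^{N-1}(|h|+\delta)^{1+\alpha}},\qquad
Z_\delta(h)=\frac{|h|+\delta}{\alpha}\,J_\delta(h)\,\frac h{|h|}.
\end{equation}
Then $J_\delta\le J$ and $|Z_\delta|\le|Z|$. Define $\Gamma_\delta$, $D_\delta$, $I_\delta$ with these kernels. For $\delta>0$ the kernel $J_\delta$ is integrable, $D_\delta$ maps $L^1\cap L^\infty$ to bounded continuous functions, and we set $\Lambda_\delta v=-\int d_hv\,J_\delta\,dh$. Integration by parts along rays, and symmetry, give
\begin{equation}\label{div}
\nabla\cdot D_\delta v=-\Lambda_\delta v,\qquad
\int w\Lambda_\delta v=\frac12\iint d_hw\,d_hv\,J_\delta .
\end{equation}
Since $\int_{|h|<r}(|h|+\delta)^2J_\delta\le C(r+\delta)^{2s}$, we have for $\delta\ge0$
\begin{equation}\label{nf}
\begin{gathered}
\int_{|h|<r}|d_hv||Z_\delta|\le C(r+\delta)^s\,\Gamma_\delta[v]^{1/2},\\
\int_{|h|\ge r}|v(x+h)||Z_\delta|\le Cr^{1-N-\alpha}\|v\|_1 .
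\end{gathered}
\end{equation}

Let $u$ have finite energy. By \eqref{nf}, $f(u)Du\in L^2(Q_T)+L^\infty(Q_T)$. Moreover $|q|+b\le Cf$ on $[0,L]$, $|d_hb(u)|\le Cf(u^*)|d_hu|$, and
\begin{equation}\label{split}
d_h(b(u)\phi)=\phi(x+h)\,d_hb(u)+b(u)\,d_h\phi .
\end{equation}
Hence the integrals in $I[u]$ converge absolutely, and $I_\delta[u]\to I[u]$ by dominated convergence. The same bounds extend \eqref{ent} to $C^1$ entropies with bounded, piecewise continuous $\eta''$. They also extend it to $\phi=\chi(t)\omega(x)$ with $0\le\omega\in W^{1,1}\cap W^{1,\infty}$.

\begin{lem}\label{lsc}
Let $u_n\ge0$ be bounded in $L^\infty(0,T;L^1\cap L^\infty)$, with $u_n\to u$ in $L^1(Q_T)$, and let $0\le\delta_n\to0$. Let $q_n\to q$ and $b_n\to b$ locally uniformly, where these functions are continuous and $b_n\ge0$ is nondecreasing. Assume that $(|q_n|+b_n)(u_n)\Gamma_{\delta_n}[u_n]$ is bounded in $L^1(Q_T)$. Then, for $0\le\phi\in C_c^1$,
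\[
I[u]\le\liminf I_{\delta_n}[u_n],
\]
where $I_{\delta_n}$ is formed with $q_n,b_n$.
\end{lem}

\begin{proof}
We may assume that $u_n\to u$ a.e., and in $L^1(\RN)$ for a.e.\ $t$. The first term of \eqref{split} gives a nonnegative integrand, to which Fatou's lemma applies. In the other two terms of $I_{\delta_n}$, the region $|h|<r$ contributes at most $C(r+\delta_n)^s$, by \eqref{nf} and the Cauchy--Schwarz inequality. The same holds for $u$, by Fatou's lemma. The contributions of $|h|\ge r$ converge by dominated convergence. Now let $r\to0$.
\end{proof}

\subsection{Uniform bounds}

\begin{lem}\label{tail}
An entropy solution satisfies $u\le\|u_0\|_\infty$, $\int u(t)=M$, and
\begin{equation}\label{flux}
\frac1R\int_0^T\!\!\int_{B_{2R}}f(u)|Du|\to0,\qquad
\sup_{0\le t\le T}\int_{|x|>R}u(t)\to0\qquad\text{as }R\to\infty.
\end{equation}
\end{lem}

\begin{proof}
If $\eta'(0)=0$, then $|q(r)|+b(r)\le Crf(r)$ on $[0,L]$. Both $uf(u)|Du|$ and $uf(u)\Gamma[u]^{1/2}$ are integrable, and $\Gamma[\xi_R]\le CR^{-\alpha}$. So we may take $\phi=\chi(t)\xi_R(x)$ in \eqref{ent} and let $R\to\infty$. For a.e.\ $t$ this gives
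\begin{equation}\label{glob}
\int\eta(u(t))+\frac12\int_0^t\!\!\iint d_hb(u)\,d_hu\,J\le\int\eta(u_0).
\end{equation}
An entropy that vanishes exactly on $[0,\|u_0\|_\infty]$ yields the upper bound.

If $\eta''$ is nonincreasing, the doubling property gives
\begin{equation}\label{coer}
d_hb(u)\,d_hu\ge c\,\eta''(u^*)f(u^*)|d_hu|^2 .
\end{equation}
Choose $\eta''(r)=1/(r+R^{-N})$ with $R\ge2$, so that $\int\eta(u_0)\le C\log R$. By \eqref{glob}, \eqref{coer} and the Cauchy--Schwarz inequality,
\begin{align*}
\int_0^T\!\!\int_{B_{2R}}\int_{|h|<R}f(u)|d_hu||Z|
&\le C(\log R)^{1/2}\Big(\int_0^T\!\!\int_{B_{2R}}\int_{|h|<R}(u^*+R^{-N})|h|^2J\Big)^{1/2}\\
&\le CR^s(\log R)^{1/2}.
\end{align*}
By \eqref{nf}, the part $|h|\ge R$ of $Du$ contributes at most $CR^{1-\alpha}$. This proves the first limit in \eqref{flux}. The equation then shows that $\int(u(t)-u_0)\xi_R\to0$ uniformly in $t$, which gives the remaining assertions.
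\end{proof}

\subsection{Proof of Theorem \ref{Tex}}

Let $f_\delta$ be the continuous function that equals $f$ on $[\delta,\infty)$, is linear on $[0,\delta]$ and vanishes on $(-\infty,0]$. It is locally Lipschitz, nondecreasing, and doubling with constant $2^\Theta$. Consider
\[
\partial_tu_\delta=\delta\Delta u_\delta+\nabla\cdot(f_\delta(u_\delta)D_\delta u_\delta),\qquad u_\delta(0)=u_0 .
\]
The map $v\mapsto f_\delta(v)D_\delta v$ is locally Lipschitz on $L^1\cap L^\infty$. Duhamel's formula therefore gives a local solution. It conserves mass and lies in $L^2_tH^1_x\cap H^1_tH^{-1}_x$. Testing with its negative part shows that $u_\delta\ge0$. Testing with $\eta'(u_\delta)$ and using \eqref{div} gives \eqref{glob} with $f_\delta,J_\delta$. Hence $u_\delta\le\|u_0\|_\infty$ and the solution is global. Testing with $\eta'(u_\delta)\phi$, for smooth $\phi\ge0$, gives
\begin{equation}\label{entd}
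I_\delta[u_\delta]\le\iint\eta(u_\delta)(\phi_t+\delta\Delta\phi)+\int\eta(u_0)\phi(\cdot,0),
\end{equation}
where $q,b$ are formed with $f_\delta$. The entropy $r^2$ and \eqref{coer} give
\begin{equation}\label{en}
\iiint f_\delta(u_\delta^*)|d_hu_\delta|^2J_\delta\le C .
\end{equation}
The proof of Lemma \ref{tail} applies uniformly in $\delta$, with an extra term $O(R^{-2})$ from the viscosity. So the functions $u_\delta(t)$ are uniformly tight.

The fluxes are bounded in $L^2+L^\infty$. Along a subsequence, $u_\delta(t)\rightharpoonup u(t)$ for every $t$, and hence $\rho_\eps*u_\delta\to\rho_\eps*u$ in $L^2_{loc}$. Here and below, $\rho_\eps$ is a standard mollifier supported in $B_\eps$. If $\delta<\eps$, then $J_\delta\ge c\eps^{-N-\alpha}$ on $B_\eps$. Write $u_\delta=(u_\delta-k)_++\min\{u_\delta,k\}$ with $k>\delta$, and apply \eqref{en} to the first summand. We get
\[
\|u_\delta-\rho_\eps*u_\delta\|_{L^2(Q_T)}^2\le C\eps^\alpha/f(k)+Ck .
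\]
Thus $u_\delta\to u$ in $L^2_{loc}$, and in $L^1(Q_T)$ by tightness. Fatou's lemma and \eqref{en} show that $u$ has finite energy. Lemma \ref{lsc} turns \eqref{entd} into \eqref{ent}, and the entropies $\pm r$ give the weak formulation. \qed

\section{Weak solutions are entropy solutions for $s\le1/2$}

We prove Theorem \ref{Tweak} by a commutator estimate in the spirit of Constantin, E and Titi \cite{CET}. The energy degenerates where $u$ is small. This is overcome by observing that, where an average of $u$ is not small, $u$ itself is not small on a fixed proportion of the ball.

Linear entropies give equality in \eqref{ent}. By dominated convergence, it is therefore enough to treat entropies that vanish on some interval $[0,k]$. Fix such an $\eta$ and a test function $\phi$. Set
\[
u_\eps=\rho_\eps*u,\qquad S=\{u_\eps>k\},\qquad
\mathcal R_\eps=\rho_\eps*(f(u)Du)-f(u_\eps)Du_\eps ,
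\]
with $\eps<1/2$. Testing the mollified equation with $\eta'(u_\eps)\phi$ gives
\begin{equation}\label{moll}
I[u_\eps]+\iint_S\mathcal R_\eps\cdot\nabla(\eta'(u_\eps)\phi)
=\iint\eta(u_\eps)\phi_t+\int\eta(\rho_\eps*u_0)\phi(\cdot,0).
\end{equation}

\noindent\emph{Step 1. Oscillation on $S$.} Define
\[
O_\eps(x,t)^2=\eps^{-2N}\int_{B_\eps(x)}\int_{B_{2\eps}(x)}f(u(y))|u(y)-u(y')|^2\,dy'\,dy .
\]
If $(x,t)\in S$, the set $A=\{y\in B_\eps(x):u(y)>k/2\}$ has measure at least $c\eps^N$, because $u\le L$. Comparing with the constant $u(y)$ and averaging over $y\in A$, we find on $S$
\begin{equation}\label{osc}
\eps^{-N}\int_{B_{2\eps}(x)}|u-u_\eps(x)|^2\le CO_\eps^2,\qquad
\sup_{B_\eps(x)}|\nabla u_\eps|\le CO_\eps/\eps .
\end{equation}
Moreover $\|O_\eps\|_{L^2(Q_T)}^2\le C\eps^\alpha e(\eps)$, where
\[
e(\eps)=\eps^{-N-\alpha}\iiint_{|h|<3\eps}f(u)|d_hu|^2,\qquad
\int_0^1e(\eps)\frac{d\eps}\eps\le C\iint f(u)\Gamma[u]<\infty .
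\]
We can therefore fix a sequence $\eps\to0$ along which $e(\eps)|\log\eps|\to0$.

\smallskip
\noindent\emph{Step 2. The commutator.} Write $D=D'+D''$, for the parts $|h|<\eps$ and $|h|\ge\eps$. By \eqref{nf} and \eqref{osc}, on $S$,
\[
|\rho_\eps*(f(u)D'u)|\le C\eps^s\rho_\eps*(f(u)\Gamma[u])^{1/2},\qquad
|D'u_\eps|\le C\eps^{1-\alpha}O_\eps .
\]
The rest of $\mathcal R_\eps(x)$ equals
\[
\int\rho_\eps(x-y)\big(f(u(y))-f(u_\eps(x))\big)D''u(y)\,dy .
\]
Since $\alpha\ge1$, we have $|D''u|\le C\eps^{1-\alpha}|\log\eps|$. This is the only use of the assumption $s\le1/2$. Also $|f(r)-f(r')|\le C|r-r'|$ for $r\in[0,L]$ and $r'\in[k,L]$. By \eqref{osc}, the last integral is at most $C\eps^{1-\alpha}|\log\eps|\,O_\eps$ in absolute value on $S$. Consequently
\[
\|\mathcal R_\eps\|_{L^2(S)}\le C\eps^s\big(1+e(\eps)^{1/2}|\log\eps|\big),\qquad
\|\nabla(\eta'(u_\eps)\phi)\|_{L^2}\le C\big(1+\eps^{-s}e(\eps)^{1/2}\big).
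\]
The product of these two bounds tends to zero along our sequence.

\smallskip
\noindent\emph{Step 3. The energy of $u_\eps$.} We claim that on $S$
\begin{equation}\label{Geps}
\Gamma[u_\eps](x)\le C\eps^{-N}\int_{B_\eps(x)}f(u)\Gamma[u].
\end{equation}
The right-hand side dominates $\eps^{-\alpha}O_\eps^2$, which by \eqref{osc} controls the part $|h|<\eps$ of $\Gamma[u_\eps]$. For $|h|\ge\eps$, insert $u(y)$ and average over $y\in A$:
\[
|d_hu_\eps(x)|^2\le CO_\eps^2+C\eps^{-2N}\int_{B_\eps(x)}\int_{B_\eps(x+h)}f(u(y))|u(y)-u(y')|^2\,dy'\,dy .
\]
Here $|y-y'|\le3|h|$, so $J(h)\le CJ(y-y')$. Multiplying by $J(h)$ and integrating proves \eqref{Geps}.

Since $q$ and $b$ vanish on $[0,k]$, estimate \eqref{Geps} allows us to apply Lemma \ref{lsc} to $u_\eps$, with $\delta_n=0$. Passing to the limit in \eqref{moll} gives \eqref{ent}. \qed

\section{Finite propagation for $f(r)=O(r)$}

\subsection{Comparison with barriers}

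The barriers of \cite{CV,STV14} are used at a first contact point with a smooth solution. An entropy solution need not be continuous, so we give an integral version of that argument.

Let $\psi\in C^1(\RN\times[0,T])$ be positive and bounded, with $|\nabla\psi|\le C_0\psi/(1+|x|)$. For $\kappa\in(1,2)$ and $\delta>0$ put $F=f(\kappa\psi)$ and
\[
A_\delta v=\nabla\cdot(FD_\delta v)=\nabla F\cdot D_\delta v-F\Lambda_\delta v,\qquad
K_\delta(x,h)=F(x)J_\delta(h)+\nabla F(x)\cdot Z_\delta(h).
\]
By \eqref{H}, $|\nabla F|\le\Theta F|\nabla\psi|/\psi$. Hence, by \eqref{ker},
\begin{equation}\label{sign}
K_\delta(x,h)<0\quad\Longrightarrow\quad\alpha\psi(x)<\Theta(|h|+\delta)|\nabla\psi(x)| .
\end{equation}

\begin{pro}\label{bar}
Let $u$ be an entropy solution and $\delta_0>0$. The inequalities for $A_\delta$ below are assumed for all $\kappa\in(1,2)$ and $\delta\in(0,\delta_0)$.
\begin{enumerate}
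\item[(i)] If $A_\delta(\min\{u,\kappa\psi\})\le\kappa\psi_t$ a.e.\ on $\{u>\kappa\psi\}$, and $u_0\le\psi(\cdot,0)$, then $u(t)\le2\psi(t)$ for all $t$.
\item[(ii)] If $\psi=\lambda(t)\omega(x)$ with $\omega\in L^1$, and $A_\delta(\max\{u,\kappa\psi\})\ge\kappa\psi_t$ a.e.\ on $\{u\le\kappa\psi\}$, then
\[
\int(\psi(t)-u(t))_+\le2e^{Ct}\int\psi(\cdot,0)\qquad\text{for all }t.
\]
Here $C$ depends only on $N,s,f,C_0$ and an upper bound for $\psi$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1. Variable levels.} We treat the level $k$ as a variable, as in the kinetic formulation of conservation laws \cite{LPT}. For $\Phi\in C^1_c(\RN\times[0,T)\times(0,\infty))$ let
\begin{align*}
\mathcal N_\delta(\Phi)={}&\iint(u_0-k)_+\Phi(x,0,k)\,dx\,dk\\
&+\iiint_{\{u>k\}}\big[(u-k)\Phi_t-(f(u)-f(k))D_\delta u\cdot\nabla\Phi-f(k)\Phi\Lambda_\delta u\big]\,dx\,dt\,dk .
\end{align*}
For $\Phi=\eta''(k)\phi(x,t)\ge0$, inequality \eqref{ent} says that $\lim_{\delta\to0}\mathcal N_\delta(\Phi)\ge0$.

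If $\Phi$ is supported in a fixed compact set, with $x$-projection $X$, then $|\mathcal N_\delta(\Phi)|\le C\|\Phi\|_{C^1}$ uniformly in $\delta$. For the last term this follows from \eqref{div} and the finiteness of the energy, since
\[
\Big|d_h\int_0^{u}f\Phi\,dk\Big|\le C\|\Phi\|_{C^1}f(u^*)\Big(|d_hu|+\min\{|h|,1\}\big(1_X(x)+1_X(x+h)\big)\Big).
\]
Every $\Phi\ge0$ is a $C^1$ limit of finite sums of nonnegative products: shift slightly in $t$, mollify with a product kernel, and take Riemann sums. Hence $\liminf_{\delta\to0}\mathcal N_\delta(\Phi)\ge0$ for all $\Phi\ge0$.

Take $\Phi=\phi\,\zeta(k/\psi)/\psi$, where $0\le\zeta\in C_c^\infty(1,2)$ and $\int\zeta=1$. For a fixed number $r$,
\[
\int(r-k)_+\Phi\,dk=\phi\int\zeta(\kappa)(r-\kappa\psi)_+\,d\kappa,
\]
and similarly with $(f(r)-f(k))_+$. Differentiate these identities in $t$ and in $x$ respectively, and then put $r=u$. We obtain
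\begin{multline}\label{kato}
\liminf_{\delta\to0}\int\zeta(\kappa)\Big\{\int(u_0-\kappa\psi)_+\phi\big|_{t=0}+\iint(u-\kappa\psi)_+\phi_t\\
+\iint_{\{u>\kappa\psi\}}\phi\,(A_\delta u-\kappa\psi_t)\Big\}\,d\kappa\ \ge\ -\iint f(u)|Du||\nabla\phi| .
\end{multline}
We use this with $\phi=\chi(t)\xi_R(x)$. By \eqref{flux}, the right-hand side tends to zero as $R\to\infty$.

\smallskip
\noindent\emph{Step 2. Two bounds for $A_\delta$.} Let $R\ge1$. The field $F\nabla\xi_R$ is supported in $\overline B_{2R}$, is $O(R^{-1})$, and has gradient $O(R^{-2})$. Moving $D_\delta$ onto this field and splitting at $|h|=R$, we get
\begin{equation}\label{cut}
\Big|\int\xi_RA_\delta v\Big|=\Big|\int F\nabla\xi_R\cdot D_\delta v\Big|\le CR^{-\alpha}\|v\|_1 .
\end{equation}
For small $\delta$, \eqref{sign} shows that $K_\delta\ge0$ for $h$ in a fixed ball around the origin. So its negative part satisfies
\[
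(K_\delta)_-\le C(1+|x|)^{-1}(1+|h|)^{1-N-\alpha}\le C(1+|x|)^{-N-\alpha}+C(1+|h|)^{-N-\alpha}.
\]
If $0\le w\in L^1\cap L^\infty$ vanishes outside a set $E$, it follows that
\begin{equation}\label{key}
\int_E\xi_RA_\delta w=\int\xi_RA_\delta w-\int_{E^c}\xi_R\int K_\delta(x,h)w(x+h)\,dh\,dx\le C\|w\|_1 .
\end{equation}

\noindent\emph{Step 3. Conclusion.} In case (i), let $E=\{u>\kappa\psi\}$ and $w=(u-\kappa\psi)_+$, so that $u=\min\{u,\kappa\psi\}+w$. The hypothesis and \eqref{key} give $\int_E\xi_R(A_\delta u-\kappa\psi_t)\le C\|w\|_1$.

In case (ii), let $E=\{u\le\kappa\psi\}$ and $w=(\kappa\psi-u)_+$, so that $u=\max\{u,\kappa\psi\}-w$. The hypothesis, \eqref{cut} and \eqref{key} give
\[
\int_{E^c}\xi_R(A_\delta u-\kappa\psi_t)\le CMR^{-\alpha}-\kappa\int\xi_R\psi_t+C\|w\|_1 .
\]
In this case we also use that $\int(u-\kappa\psi)_+=M-\kappa\int\psi+\|w\|_1$.

In both cases, put $Y(t)=\int\zeta(\kappa)\|w(t)\|_1\,d\kappa$ and let $R\to\infty$ in \eqref{kato}. We find $Y(0)\chi(0)+\int_0^TY(\chi'+C\chi)\ge0$ for all $0\le\chi\in C_c^1([0,T))$. Hence $Y(t)\le e^{Ct}Y(0)$ for a.e.\ $t$, and for all $t$ by weak lower semicontinuity. Both assertions follow.
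\end{proof}

\subsection{Proof of Theorem \ref{Tmain}(a)}

Under the present assumption, $f(r)\le Cr$ and $f'(r)\le C$ on bounded intervals.

\begin{lem}\label{local}
Let $u$ be an entropy solution with $u_0\le L$. For each $r>0$ there is $\tau>0$, depending only on $r,L,M,N,s,f$, such that $\supp u(t)\subset\supp u_0+\overline B_r$ for $t\le\min\{\tau,T\}$.
\end{lem}

\begin{proof}
By translation, it suffices to show that $u_0=0$ in $B_r$ implies $u(t)=0$ in $B_{r/4}$. Let $\Psi$ be smooth and nondecreasing, with $\Psi=0$ on $(-\infty,r/2]$ and $\Psi=L$ on $[r,\infty)$. For $\eps\in(0,1)$ and $\mu>0$ set
\[
\psi=e^{\mu t}\big(\eps+\Psi(|x|+\mu t)\big),\qquad0\le t\le\tau:=\min\{1,r/4\}/\mu .
\]
Then $u_0\le\psi(\cdot,0)$ and $\psi_t=\mu(\psi+|\nabla\psi|)$. The spatial $C^2$ norm of $\psi$ is bounded independently of $\eps$ and $\mu$, and so are the constants below. The condition $|\nabla\psi|\le C_0\psi/(1+|x|)$ holds with some $C_0=C_0(\eps)$.

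Let $v=\min\{u,\kappa\psi\}$, and consider a point where $u>\kappa\psi$. The part $|h|\ge1$ of $A_\delta v$ is at most $CM(F+|\nabla F|)$. Since $d_hv=\kappa\,d_h\psi-(\kappa\psi-v)(x+h)$ and $0\le v\le\kappa\psi$, the part $|h|<1$ is at most
\[
\kappa\int_{|h|<1}d_h\psi\,K_\delta\,dh+\kappa\int_{|h|<1}\psi(x+h)(K_\delta)_-\,dh .
\]
The first term is at most $C(F+|\nabla F|)$, by Taylor's formula and the evenness of $J_\delta$. Where $K_\delta<0$, \eqref{sign} gives $\psi(x)\le C(|h|+\delta)$, and hence $\psi(x+h)\le C(|h|+\delta)$. So the second term is at most
\[
C|\nabla F|\int_{|h|<1}(|h|+\delta)^2J_\delta\le C|\nabla F| .
\]
Altogether, $A_\delta v\le C_1(\psi+|\nabla\psi|)$. Choose $\mu=C_1$. Proposition \ref{bar}(i) gives $u\le2\psi$, and we let $\eps\to0$.
\end{proof}

Call $t_0$ \emph{regular} if it is a Lebesgue point of $t\mapsto u(t)\in L^1$. Almost every time is regular. By \eqref{ent}, an entropy solution restarted at a regular time $t_0$ is an entropy solution with datum $u(t_0)$. Iterating Lemma \ref{local} with $r=1$, in steps of length between $\tau/2$ and $\tau$, proves Theorem \ref{Tmain}(a) for entropy solutions, with $C=2/\tau$. By Theorem \ref{Tweak}, this settles the case $s\le1/2$.

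If $s>1/2$, then $Z$ is locally integrable and $Du$ is bounded. So any weak solution of finite energy satisfies $|f(u)Du|\le Cu$. For $g\ge0$ smooth, nonincreasing and vanishing near infinity, the weak formulation gives
\[
\int u(t)\,g(|x-x_0|+Ct)\le\int u_0\,g(|x-x_0|).
\]
Therefore $\supp u(t)\subset\supp u_0+\overline B_{Ct}$. \qed

\subsection{Growth of the support: proof of Theorem \ref{Tpow}(a)}

We combine scaling with the smoothing effect; related arguments for other models are in \cite{I,SV}. The smoothing effect is known for constructed solutions \cite{STV19}. We check it for all entropy solutions, following the pointwise argument of \cite{C}.

Let $\psi=\psi(t)$ and $k=\kappa\psi(t)$, and define $\varrho$ by $|B_\varrho|=4M/k$. Then $u\le k/2$ on at least half of any ball of radius $\varrho$. At a point where $u>k$, and for $\delta\le\varrho$, this gives
\[
A_\delta(\min\{u,k\})=-k^{m-1}\int(k-u(x+h))_+J_\delta\,dh\le-c_1M^{-\alpha/N}k^{m+\alpha/N}.
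\]
So Proposition \ref{bar}(i) applies to the solution of $\psi'=-c_1M^{-\alpha/N}\psi^{m+\alpha/N}$, $\psi(0)=\|u_0\|_\infty$. It yields
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le CM\ell(t)^{-N},\qquad C=C(N,s,m).
\end{equation}
Together with conservation of mass, this gives $|\supp u(t)|\ge c\,\ell(t)^N$.

Put $t_0=t$, and choose regular times $t_j\in(2^{-j-1}t,2^{-j}t)$ for $j\ge1$. Then $t_{j-1}\le4t_j$. The function
\[
(y,\sigma)\mapsto M^{-1}\ell(t_j)^N\,u\big(\ell(t_j)y,\ t_j(1+\sigma)\big)
\]
is an entropy solution of mass one, bounded by the constant in \eqref{smooth}. By the preceding subsection, its support advances by at most $C(N,s,m)$ while $\sigma\le3$. Thus
\[
\supp u(t_{j-1})\subset\supp u(t_j)+\overline B_{C\ell(t_j)} .
\]
Now $\sum_j\ell(t_j)\le C\ell(t)$. For each $r>0$, Lemma \ref{local} gives $\supp u(t_j)\subset\supp u_0+\overline B_r$ when $j$ is large. Letting $r\to0$ completes the proof. \qed

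\section{Infinite propagation for $f(r)\ne O(r)$}

By Theorem \ref{Tweak}, we may assume in this section that $u$ is an entropy solution.

\subsection{A weight adapted to the flow}

Fix $\gamma>N$. Let $\omega_1$ be smooth, positive and radially nonincreasing, with $\omega_1=1$ on $B_1$ and $\omega_1=|x|^{-\gamma}$ outside $B_2$. Put $\omega=\omega_1(\cdot/R)$. Then $|\nabla\omega|\le C_*\omega/|x|$, with $C_*$ independent of $R$. The next lemma says that the mass in $B_R$ pushes outwards, and that the remaining mass is too small to compensate.

\begin{lem}\label{geo}
There are $R\ge1$ and $k_0,c_0,\delta_0>0$ with the following property. If $t\in[0,T]$, $(u(t)-k_0)_+\le w\le u(t)$, $0<\delta<\delta_0$ and $0\le\theta\le1$, then for all $x$
\[
\int w(x+h)\Big[J_\delta(h)+\theta\,\frac{\nabla\omega(x)}{\omega(x)}\cdot Z_\delta(h)\Big]dh\ge c_0(1+|x|)^{-N-\alpha}.
\]
\end{lem}

\begin{proof}
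Let $m_R=\sup_t\int_{|x|>R}u(t)$. By \eqref{flux}, $m_R\to0$. Take $R$ so large that $m_R\le M/4$, and put $k_0=M/(4|B_R|)$. Then $\int_{B_R}w\ge M/2$.

If $|x+h|\le R$, then $\nabla\omega(x)\cdot h\ge0$. Indeed, either $|x|\le R$ and $\nabla\omega(x)=0$, or $x\cdot h\le0$. These $h$ therefore contribute at least $cM(R+|x|)^{-N-\alpha}$.

The bracket can be negative only if $|x|>R$ and $|h|+\delta>\alpha|x|/C_*$. With $\delta_0=\min\{1,\alpha/(2C_*)\}$, this forces $|h|\ge\alpha|x|/(2C_*)$. The bracket is then at least $-C(R+|x|)^{-N-\alpha}$. So the whole integral is at least $(cM-Cm_R)(R+|x|)^{-N-\alpha}$, where $c$ and $C$ do not depend on $R$. It remains to take $R$ large.
\end{proof}

From now on this $R$ is fixed. Splitting at $|h|=(1+|x|)/2$, and using Taylor's formula inside and $\omega\in L^1$ outside, we also have, uniformly in $\delta$,
\begin{equation}\label{om}
|\Lambda_\delta\omega|+(1+|x|)^{-1}|D_\delta\omega|\le C(1+|x|)^{-N-\alpha}.
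\end{equation}

\subsection{Proof of Theorem \ref{Tmain}(b)}

Let $0<k<k_0$. We use \eqref{ent} with $\eta(r)=\frac12(k-r)_+^2-\frac12k^2$ and $\phi=\chi(t)\omega(x)$. Write
\[
G(r)=\int_0^rf,\qquad v=\min\{u,k\},\qquad w=(u-k)_+ .
\]
Then $b(u)=G(v)$ and $q(u)=-(k-v)f(v)-G(v)$. Set $z=G(k)-G(v)$ and $g=G(k)+q(u)$. Since $f$ is nondecreasing and doubling,
\begin{equation}\label{zg}
0\le g\le z,\qquad z\ge G(k)(1-u/k)_+,\qquad|q(u)|\le kf(v),\qquad kf(k)\le CG(k).
\end{equation}
By \eqref{div}, $\int D_\delta u\cdot\nabla\omega=\int\omega\Lambda_\delta u$, so the terms containing the constant $G(k)$ cancel. Thus
\[
-I_\delta[u]=\int_0^T\chi\,\big(\mathcal T(w)+\mathcal T(v)\big)\,dt,\qquad
\mathcal T(a):=\int z\omega\,\Lambda_\delta a-\int g\,\nabla\omega\cdot D_\delta a .
\]

\noindent\emph{The part above level $k$.} Where $z\ne0$, we have $w(x)=0$. Lemma \ref{geo}, with $\theta=g/z$, gives
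\begin{equation}\label{high}
\mathcal T(w)\le-c_0\,G(k)\int(1-u/k)_+\,\omega\,(1+|x|)^{-N-\alpha}.
\end{equation}

\noindent\emph{The part below level $k$.} Let $P(r)=\int_0^r(G(j)-G(k))\,dj$. Then $P'(v)=-z$, $P''=f$ and $|P(v)|\le kG(k)$. Taylor's formula and the doubling property give
\[
P'(v)\,d_hv\le d_hP(v)-cf(v)|d_hv|^2 .
\]
Integrate this against $\omega(x)J_\delta(h)$, and use \eqref{om}:
\[
\int z\omega\Lambda_\delta v\le-\int P(v)\Lambda_\delta\omega-c\int\omega f(v)\Gamma_\delta[v]
\le CkG(k)-c\int\omega f(v)\Gamma_\delta[v].
\]
By \eqref{nf}, $|D_\delta v|\le C\Gamma_\delta[v]^{1/2}+\nu(k)$, where
\[
\nu(k)=\inf_{r>1}\Big(k\int_{1<|h|<r}|Z|+CMr^{1-N-\alpha}\Big)\to0\qquad\text{as }k\to0 .
\]
Therefore, by \eqref{div}, \eqref{zg} and $|\nabla\omega|\le C\omega$,
\begin{align*}
-\int g\nabla\omega\cdot D_\delta v&=-G(k)\int v\Lambda_\delta\omega-\int q(u)\nabla\omega\cdot D_\delta v\\
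&\le CkG(k)+Ck\int\omega f(v)\big(\Gamma_\delta[v]^{1/2}+\nu(k)\big).
\end{align*}
By Young's inequality, the term with $\Gamma_\delta[v]^{1/2}$ is absorbed by the dissipation, at the cost of $Ck^2f(k)\le CkG(k)$. Hence
\begin{equation}\label{low}
\mathcal T(v)\le C\big(k+\nu(k)\big)G(k),
\end{equation}
uniformly in $t$ and $\delta$.

\smallskip
\noindent\emph{Conclusion.} Put $y_k(t)=\int(1-u(t)/k)_+^2\,\omega$. Fix $\varrho>0$, and let $c_\varrho=c_0(1+\varrho)^{-N-\alpha}$. Letting $\delta\to0$, we deduce from \eqref{ent}, \eqref{high} and \eqref{low} that, in the sense of distributions on $(0,T)$,
\[
\frac{k^2}{2G(k)}\,y_k'\le-c_\varrho\Big(y_k-\int_{|x|>\varrho}\omega\Big)+C\big(k+\nu(k)\big).
\]
It follows that
\[
\int_{\{u(t)=0\}}\omega\le y_k(t)\le\int_{|x|>\varrho}\omega+\frac{C(k+\nu(k))}{c_\varrho}
+\|\omega\|_1\exp\Big(-\frac{2c_\varrho\,t\,G(k)}{k^2}\Big).
\]
This holds for a.e.\ $t$, and then for all $t\in(0,T]$ by weak lower semicontinuity. By \eqref{zg}, $G(k)/k^2\ge cf(k)/k$, which tends to infinity along some sequence $k\to0$. Pass to the limit along that sequence, and then let $\varrho\to\infty$. We conclude that $\{u(t)=0\}$ is a null set. \qed

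\subsection{Proof of Theorem \ref{Tpow}(b)}

Take $\gamma=(N+\alpha)/(2-m)$ and $\psi=\lambda(t)\omega(x)$, with $0<\lambda\le\lambda_0\le k_0/2$. Then $\nabla F/F=(m-1)\nabla\omega/\omega$. Write $\max\{u,\kappa\psi\}=\kappa\psi+w$, where $w=(u-\kappa\psi)_+\ge(u-k_0)_+$. At a point where $u\le\kappa\psi$, Lemma \ref{geo} with $\theta=m-1$ and \eqref{om} give
\[
A_\delta(\max\{u,\kappa\psi\})\ge(c_0-C\lambda)\,F\,(1+|x|)^{-N-\alpha}\ge2c_1\lambda^{m-1}\omega ,
\]
provided that $\lambda_0$ and $c_1$ are small. In the last step we used $\omega^{2-m}\le C(1+|x|)^{-N-\alpha}$. Choose
\[
\lambda(t)=\big(\eps+(2-m)c_1t\big)^{1/(2-m)},
\]
which solves $\lambda'=c_1\lambda^{m-1}$. After decreasing $c_1$, we have $\lambda(T)\le\lambda_0$ for all small $\eps$. Proposition \ref{bar}(ii) gives $\int(\psi(t)-u(t))_+\le C\eps^{1/(2-m)}$, with $C$ independent of $\eps$. Now let $\eps\to0$. \qed

\section{Compactly supported weak solutions for $s>1/2$}

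We prove Theorem \ref{Tcounter}. The solution has a jump at its front, like the explicit non-entropic solutions found for $s=1$ in \cite{CGV}. As in \cite{STV15}, we work with $V=U^{2-m}$. Put $n=1/(2-m)>1$. We look for a radial $V$ such that
\begin{equation}\label{prof}
U=V^n1_{B_1},\qquad DU=-xV\quad\text{in }B_1 .
\end{equation}

\noindent\emph{Step 1. An approximate profile.} Let $0<\delta\le1$, $j_\delta=\int J_\delta$ and $j_*=\int_{|h|>2}J_1$. Then $J_\delta*1_{B_1}\le j_\delta-j_*$ on $\overline B_1$. Define $H>0$, independent of $\delta$, by $j_*H^{n-1}=N$. We use the radial variable $\tau=-\log|x|\ge0$. Given a radial $V$ with $0\le V\le H$, let $\widetilde V$ solve
\[
\frac{d\widetilde V}{d\tau}=N\widetilde V-j_\delta\widetilde V^n+J_\delta*(V^n1_{B_1}),\qquad\widetilde V|_{\tau=0}=H .
\]
The last term of the equation is continuous and takes values in $[0,(j_\delta-j_*)H^n]$. So $0$ is a subsolution and $H$ is a supersolution. Hence $\widetilde V$ is global and $0\le\widetilde V\le H$. The map $V\mapsto\widetilde V$ preserves order, so its iterates starting from $H$ decrease. Passing to the limit in the integrated equation, we obtain a fixed point $V_\delta$. It is $C^1$ for $0<|x|\le1$, and equals $H$ on $\partial B_1$.

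With $U_\delta=V_\delta^n1_{B_1}$, the equation reads
\begin{equation}\label{profd}
\nabla\cdot(xV_\delta)=\Lambda_\delta U_\delta\qquad\text{for }0<|x|<1 .
\end{equation}
By \eqref{div}, the radial field $xV_\delta+D_\delta U_\delta$ is divergence free there, so it is a multiple of $x|x|^{-N}$. It is also continuous at the origin, where it vanishes. Therefore
\begin{equation}\label{profd2}
D_\delta U_\delta=-xV_\delta\qquad\text{on }\overline B_1 .
\end{equation}
Multiplying \eqref{profd} by $V_\delta^n$ and integrating, we also get
\begin{equation}\label{profen}
\frac12\int\Gamma_\delta[U_\delta]=\frac{|\partial B_1|}{n+1}H^{n+1}+\frac{Nn}{n+1}\int_{B_1}V_\delta^{n+1}\le C .
\end{equation}

\noindent\emph{Step 2. The limit keeps its boundary value.} Along a sequence $\delta\to0$, we have $U_\delta\rightharpoonup U$ weak-$*$ in $L^\infty$. Since $s>1/2$, we have $\alpha<1$, and so $Z_\delta\to Z$ in $L^1(B_2)$. Hence $D_\delta U_\delta\to DU$ at every point of $\overline B_1$, and $DU$ is continuous. By \eqref{profd2}, $V_\delta$ converges at every point of $\overline B_1\setminus\{0\}$ to the continuous function $V=-x\cdot DU/|x|^2$. In particular, $V=H$ on $\partial B_1$. By dominated convergence, $U=V^n1_{B_1}$. Thus \eqref{prof} holds and $U\ne0$. Fatou's lemma and \eqref{profen} give $U\in H^{1-s}$.

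\smallskip
\noindent\emph{Step 3. The solution.} Since $n(m-1)+1=n$, \eqref{prof} gives $U^{m-1}DU=-xU$ a.e.\ in $\RN$. For $u=R^{-N}U(x/R)$, scaling yields
\[
u^{m-1}Du=-R^{-1/\beta}xu,\qquad\partial_tu=-\frac{R'}R\,\nabla\cdot(xu)
\]
in the sense of distributions. The function $R(t)=(1+t/\beta)^\beta$ satisfies $R'/R=R^{-1/\beta}$. So $u$ is a weak solution of finite energy. By Theorem \ref{Tmain}(b), it is not an entropy solution. Theorem \ref{Tex} provides a second solution with the same datum. \qed

\section{Comments and open problems}

\noindent$\bullet$ \textbf{Uniqueness.} Theorem \ref{Tcounter} includes $N=1$. For $s>1/2$ and $1<m<2$, the one-dimensional uniqueness statement in \cite[Section 5.2]{STV18} must therefore be read within the class of solutions whose primitive is a viscosity solution. We make no claim about uniqueness of entropy solutions.

\smallskip
\noindent$\bullet$ \textbf{Infinite energy.} For $s>1/2$, the proof of Theorem \ref{Tmain}(a) does not use the energy. For $s\le1/2$, we do not know whether Theorem \ref{Tmain} extends to bounded weak solutions of infinite energy.

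\smallskip
\noindent$\bullet$ \textbf{Local lower bounds.} For a general mobility, Theorem \ref{Tmain}(b) gives positivity almost everywhere. It is natural to ask whether the condition $\int_0dr/f(r)<\infty$ characterizes the mobilities for which all entropy solutions become locally bounded away from zero.

\end{document}
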